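\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title{Square-root law for the chaotic diffusion of particles with finite mass between rigid plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Particles with finite mass are studied in convection rolls which oscillate with a small amplitude $B$ between rigid plates. Under an explicit bound on the mass, and apart from isolated frequencies, the horizontal motion is proved to converge to Brownian motion on every time scale $B^{-1/2}\ll t\ll B^{-1}$. The diffusion constant is proportional to $B^{1/2}$ and the circulation period to $B^{-1/2}$, and both coefficients are determined. Stable ballistic and trapped cycles accumulate at $B=0$, so the law cannot hold at infinite time for all small $B$.
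\\
\\
PACS numbers: 05.45.-a, 05.40.-a, 47.52.+j
\end{abstract}
\newpage

A small heavy particle in a two-dimensional flow with stream function $\psi$ relaxes towards the fluid velocity according to
\begin{equation}\label{model}
\dot x=v_x,\quad \dot z=v_z,\quad
\dot v_x=\gamma(\partial_z\psi-v_x),\quad
\dot v_z=\gamma(-\partial_x\psi-v_z).
\end{equation}
Laterally oscillating rolls between plates at $z=0$ and $1$ are described by
\begin{equation}
\psi=\frac A\pi\,W(z)\sin\phi,\qquad \phi=\pi x+B\sin\omega t .
\end{equation}
Transport of massless tracers by such rolls was studied by Solomon and Gollub \cite{SG} and by Camassa and Wiggins \cite{CW}. Ouchi et al.\ found numerically a tracer diffusion constant proportional to $B^{1/2}$ \cite{Ouchi}. Sakaguchi simulated the dissipative system (\ref{model}) \cite{S}. For rigid plates he observed a circulation period $T\sim B^{-1/2}$ and a diffusion constant $D\sim B^{1/2}$. He related the two by a random-walk estimate, suggested the lines of fixed points on the plates as the cause, and left the theory open. Analytical work on inertial particles in cellular flows has dealt with small inertia \cite{RJM} or added noise \cite{PS}. The theory of forced dissipative loops \cite{WO} needs hyperbolic saddles, which a rigid plate does not have. To our knowledge the two laws have not been derived for Eq.~(\ref{model}).

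Here we derive them, with their coefficients, without adding noise or assuming random phases. The closest result in method is due to Blumenthal, De Simoi and Zhang \cite{BDZ}, who proved a central limit theorem for $o(L^{1/4})$ iterations of the standard map with large parameter $L$. Like them, we follow measures on unstable curves, using Dolgopyat's standard pairs and the martingale method \cite{DL}. Estimating total variation in the manner of Lasota and Yorke \cite{LY} lets us treat $o(L)$ iterations of the singular dissipative map which arises here.

We assume that $W$ is analytic on $[0,1]$, that $W(1-z)=W(z)$ and $W=z^2+O(z^3)$, and that $W>0$ and $(\ln W)''<0$ on $(0,1)$. We also assume
\begin{equation}\label{gamma}
\gamma>4A\max|W'| .
\end{equation}
For $W=z^2(1-z)^2$ and $A=4\pi$, as in Ref.~\cite{S}, the right side is $16\pi/3\sqrt3<9.7$, so the value $\gamma=20$ used there is covered. Initial states are taken in
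\[
U=\Big\{0<x,z<1,\ \ -\tfrac\gamma2x<v_x<\tfrac\gamma2(1-x),\ \
-\tfrac\gamma2z<v_z<\tfrac\gamma2(1-z)\Big\}.
\]
This set contains all particles in the cell which are at rest or move with the fluid.

The steady flow determines two constants, $0<\kappa<1$ and $M\ge0$, given in Eq.~(\ref{kM}) below. We shall show that $M$ vanishes for at most finitely many $\omega$ in any bounded interval. Let $\xi_n$ be the stationary Markov chain
\begin{equation}\label{chain}
\xi_{n+1}=-\kappa\xi_n+\sin\Theta_n
\end{equation}
with independent uniform angles $\Theta_n$. Its law $\mu$ has the integrable Fourier transform $\prod_{j\ge0}J_0(\kappa^jk)$, and hence a bounded density. We put
\[
m=\E|\xi_0|^{-1/2}=\sqrt{\frac2\pi}\int_0^\infty\prod_{j\ge0}J_0(\kappa^jk)\frac{dk}{\sqrt k},
\qquad
\sigma^2=1+2\sum_{n\ge1}\E\sgn(\xi_0\xi_n),
\]
and, with $\varpi=\frac12\int_0^\pi(\sin\phi)^{-1/2}d\phi=2.622\ldots$,
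\begin{equation}\label{law}
T=\frac{2m\varpi}{A\sqrt{MB}},\qquad
D=\frac{\sigma^2}{T}=\frac{\sigma^2A\sqrt{MB}}{2m\varpi}.
\end{equation}
For $M\ne0$ we prove the following two statements.

\medskip
(I) {\it The constant $\sigma^2$ is finite and positive. Let the initial state have any fixed probability density on $U$, and let the release time $t_0$ be independent of it and uniform over one period. Let $B\to0$, with $B^{1/2}t_B\to\infty$ and $Bt_B\to0$. Then
\[
\frac{x(t_0+ut_B)}{\sqrt{2Dt_B}},\qquad 0\le u\le1,
\]
converges in law in $C[0,1]$ to standard Brownian motion. The number of upward crossings of $z=1/2$ during $[t_B,2t_B]$, divided by $t_B/T$, tends to $1$ in probability.}

\medskip
(II) {\it There are two sequences of amplitudes
\begin{equation}\label{windows}
B_j^\pm=(1+o(1))\,\frac{(1\pm\kappa)\,\omega^2\varpi^2}{4\pi^2A^2M\,j^2},\qquad j\to\infty,
\end{equation}
with the following property. In an interval around $B_j^+$ there is a stable cycle which travels with mean velocity $\omega/2\pi j$. In an interval around $B_j^-$ there is a stable cycle which circulates around a single roll.}
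\medskip

Below, $c$ and $C$ denote positive constants independent of $B$.

We begin with the steady flow, $B=0$, and show that almost every particle in $U$ is driven to the edge of the cell. Each of $X=x,1-x,z,1-z$ obeys an equation $\ddot X+\gamma\dot X=\gamma b(t)X$, where $|b|<\gamma/4$ by (\ref{gamma}). The ratio $\dot X/X$ is therefore increasing whenever it equals $-\gamma/2$, and $U$ is forward invariant. The fluid velocity is orthogonal to $\nabla\ln\psi$, so
\begin{equation}\label{lyap}
\frac{d}{dt}\Big(\frac{d\ln\psi}{dt}+\gamma\ln\psi\Big)
=-\frac{\pi^2v_x^2}{\sin^2\pi x}+(\ln W)''v_z^2\le0 .
\end{equation}
Suppose that an orbit has a limit point over the open cell. Then (\ref{lyap}) forces the velocity to vanish along the orbit of that point, which must be the equilibrium at the centre. Limit sets are connected, so the orbit converges to the centre. The eigenvalues there solve $\lambda^2+\gamma\lambda=\pm i\gamma\nu$ with $\nu>0$. Two have positive and two have negative real part, so such orbits form a null set.

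For every other orbit, the limit set consists of orbits lying over the boundary of the cell. By analyticity each of these lies over a single side. On a plate the velocity decays, and on a vertical side the motion is a damped gradient system with equilibria $z=0,1$. Hence almost every orbit in $U$ comes arbitrarily close to a state of rest on a plate.

The constants $\kappa$ and $M$ come from the orbit $z=Z(t)$ on the line $x=0$ which leaves $z=1$ along its centre manifold. With $a(t)=AW'(Z)$ and $s=\ddot Z/\dot Z$, it satisfies
\begin{equation}\label{ric1}
\dot Z=-\frac{AW(Z)}{1+s/\gamma},\qquad \dot s=-\gamma s-s^2-\gamma a,\qquad s(-\infty)=0 .
\end{equation}
The interval $|s|<\gamma/2$ is forward invariant by (\ref{gamma}). Thus $Z$ decreases from $1$ to $0$, and its distance from the nearer plate is of order $1/|t|$ as $t\to\pm\infty$. The same interval is backward invariant for
\begin{equation}\label{ric2}
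\dot r=\gamma r-r^2+\gamma a ,
\end{equation}
which therefore has a solution with $|r|\le\gamma/2$ on the whole line. Both equations are damped at rate at least $\gamma/2$, in opposite time directions. It follows that $r,s=O(1/|t|)$ and that $r$ is unique. Adding them gives
\[
\gamma(r-s)=\frac{d}{dt}(r+s)+r^2+s^2 .
\]
If $\dot\Phi=r\Phi$, then $r-s$ is the logarithmic derivative of $\Phi/|\dot Z|$. We may thus normalize $\Phi$ by $\Phi/W(Z)\to1$ as $t\to+\infty$. We define
\begin{equation}\label{kM}
\kappa=\exp\Big[-\frac1\gamma\int_{-\infty}^\infty(r^2+s^2)\,dt\Big],\qquad
M=\Big|\int_{-\infty}^\infty a\Phi\,e^{i\omega t}dt\Big| .
\end{equation}
Then $0<\kappa<1$, and $\Phi/W(Z)\to\kappa$ as $t\to-\infty$.

To see what these constants measure, we linearize in $x$ and $B$. The deviation $\chi=\pi\,\delta x$ obeys $\ddot\chi+\gamma\dot\chi=\gamma a(\chi+\delta B\sin\omega t)$. Using (\ref{ric2}),
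\begin{equation}\label{adj}
\frac{d}{dt}\Big[\Phi\Big(\chi+\frac{\dot\chi-r\chi}{\gamma}\Big)\Big]=\delta B\,a\Phi\sin\omega t .
\end{equation}
During one descent, $W\chi$ is therefore multiplied by $\kappa$ and receives a harmonic kick of amplitude $M\,\delta B$. Thus $M$ is a Melnikov integral.

The zeros of $M$ are isolated for the following reason. Since $\gamma a\Phi=\ddot\Phi-\gamma\dot\Phi$, we have $M=\omega(1+\omega^2/\gamma^2)^{1/2}|\hat\Phi(\omega)|$, where the Fourier transform $\hat\Phi$ is continuous and $\hat\Phi(0)>0$. It suffices to show that $\hat\Phi$ is analytic for $\omega>0$.

Fix a small $\epsilon$, and consider the sectors $|\arg(\pm t-t_1)|\le\pi/4$ with $t_1$ large. Given a holomorphic $s$ with $|s|\le\epsilon$, the first equation in (\ref{ric1}) shows that the reciprocal distance from the plate has derivative $\pm A(1+O(\epsilon))$. So $a$, and its Lipschitz constant with respect to $s$, are $O(1/t_1)$. Invert the linear parts of the two Riccati equations by integrating from the vertex, or horizontally from infinity, whichever gives a decaying kernel. This is a contraction on $|r|,|s|\le\epsilon$, and its fixed point continues the real solution. Hence $|\Phi(t)|\le\Phi(\mathrm{Re}\,t)e^{\epsilon|\mathrm{Im}\,t|}$ in the sectors. For $\omega>\epsilon$, the tails of the Fourier integral can be moved to the upper edges, where they converge exponentially. This proves analyticity.

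We now let $B$ be nonzero and reduce the motion near the plate $z=0$ to two dimensions. The other plate is obtained from the symmetry $(x,z)\to(x+1,1-z)$. With even cut-off functions, all our constructions also respect the reflection $(x,t)\to(-x,t+\pi/\omega)$.

Rescale $z$ and $v_z$ by a small $\epsilon$, cut off the fluid velocity outside $|z|\le\epsilon$, and make the rescaled height periodic. Equation (\ref{model}) then differs from $\dot{\bf x}={\bf v}$, $\dot{\bf v}=-\gamma{\bf v}$ by $O(\epsilon)$ in every $C^l$ norm. For the latter system, ${\bf v}=0$ is a compact invariant manifold with tangential exponents $0$ and normal exponents $-\gamma$. Fenichel's theorems \cite{F} give the following for any finite $l$ and small enough $\epsilon$. There is a unique nearby invariant manifold ${\bf v}={\bf w}(x,z,t)$, and a neighbourhood of it has an invariant stable fibration. The manifold and the projection along the fibres are $C^l$, jointly with $B$, and $C^l$-close to the unperturbed ones.

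The deviation $\zeta={\bf v}-{\bf w}$ satisfies $\dot\zeta=-(\gamma+\nabla{\bf w})\zeta$. So $\zeta$, and its first two derivatives with respect to initial data, decay like $e^{-\gamma t/2}$. We use $\zeta$ and the base point of the fibre as coordinates, and call the base point $(x,z)$ again.

The states of rest on the plate belong to the manifold. Expanding the invariance equation in $z$ gives $\dot x=zb_1$ and $\dot z=z^2b_2$, where at $z=0$
\[
\partial_tb_1=\gamma(2A\pi^{-1}\sin\phi-b_1),\qquad
\partial_tb_2=\gamma(-A\cos\phi-b_2).
\]
There is no term $zb_0$ in $\dot z$, because zero is the only small periodic solution of $\partial_tb_0=-\gamma b_0-b_0^2$.

A time-periodic substitution $x\to x+z^jf_1(x,t)$, $z\to z+z^{j+1}f_2(x,t)$, with $f_1,f_2$ of zero mean, removes the oscillating terms of order $z^j$ in $\dot x$ and $z^{j+1}$ in $\dot z$. Its other effects are of higher order. After $k$ substitutions, the vector field equals its time average plus a remainder which is $O(z^k)$ and vanishes at $B=0$. By the reflection, the averaged field leaves the lines $x\in\mathbb Z$ invariant. It has the form
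\begin{equation}\label{avg}
\dot x=\frac{2\alpha}{\pi}z\sin\pi x\,(1+O(z)),\qquad
\dot z=-\alpha z^2\cos\pi x+O(z^3),\qquad \alpha=AJ_0(B).
\end{equation}
We take $k$ large, and then $l$ much larger than $k$.

We next compute a passage along the plate for the averaged field. Put $p=z\cos(\pi x/2)$ and $w=\tan(\pi x/2)$. For $|w|\le3$ and $0<p\le p_0$, with $p_0$ small and fixed,
\begin{equation}\label{wp}
p\frac{dw}{dp}=-w\,[2+pF_1(w,p)],\qquad
\frac{dt}{dp}=-\frac{1+pF_2(w,p)}{\alpha p^2\sqrt{1+w^2}},
\end{equation}
where $F_1$ and $F_2$ have as many bounded derivatives as we need. We call $p=p_0$ the entrance section. Set $\eta=2p^2w\exp\int_0^pF_1(0,p')\,dp'$, and label an orbit by the values $H$ of $\eta$ and $\vartheta$ of $t$ at the entrance. We write $O_*$ for a bound which is uniform in $B$ and remains true after $H\partial_H$ is applied once or twice.

We have $d\ln|\eta|/dp=F_1(0,p)-F_1(w,p)=O(w)$. In particular $\eta/H$ is bounded above and below, so $w=O(|H|/p^2)$. Integrating this equation and its first two derivatives with respect to $\ln|H|$ gives $\ln(\eta/H)=O_*(|H|/p)$. Since $|H|\le Cp^2$, we obtain $w=H(1+O_*(p))/2p^2$. The orbit reaches the middle of the cell, $|w|=1$, at
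\[
p_H=(|H|/2)^{1/2}\big(1+O_*(|H|^{1/2})\big),
\]
after the time
\[
\int_{p_H}^{p_0}\frac{(1+O_*(p))\,dp}{\alpha\sqrt{p^4+H^2/4}}
=\frac{\varpi}{2\alpha|H|^{1/2}}+O_*(|\ln|H||).
\]
The second half of the passage is the same problem with $x$ replaced by $x\mp1$ and time reversed. It defines an exit section and exit labels. Matching the halves at $|x|=1/2$ gives the passage map
\begin{equation}\label{pass}
\begin{gathered}
(h,\vartheta)\mapsto\big(-g(h),\ \vartheta+\tau(h)\big),\\
g(h)=h\big(1+O_*(|h|^{1/2})\big),\qquad
\tau(h)=\frac{\varpi}{\alpha|h|^{1/2}}+O_*(|\ln|h||),
\end{gathered}
\end{equation}
where $h$ is the entrance label $H$. The particle moves one cell in the direction $\sgn h$.

The remainder $O(z^k)$ can be absorbed into the coordinates on the two sections. Apply Gronwall's inequality to (\ref{wp}) in the variable $\ln p$. It shows that the map $(w,t,p,B)\mapsto(H,\vartheta,p,B)$ and its inverse have derivatives $O(p^{-c_1})$ up to order five, with $c_1$ independent of $k$. For the full field, $d(H,\vartheta)/dp$ and its derivatives up to order four are therefore $O(p^{k-c_2})$, with $c_2$ independent of $k$.

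Multiply this right-hand side by a cut-off which equals $1$ for $|w|\le2$ and is supported in $|w|<3$. For large $k$ it extends by zero to a $C^4$ field for all $H$ and $0\le p\le p_0$. Denote its flow by $S_{p\to p'}$ and put
\[
\Psi(h,\vartheta)=S_{p_h\to p_0}(h,\vartheta)=S_{0\to p_0}\big(S_{p_h\to0}(h,\vartheta)\big).
\]
The derivatives of $p_h$ grow at most like fixed powers of $1/|h|$, whereas $S_{p\to0}$ is tangent to the identity at $p=0$ to an order which grows with $k$. Hence $\Psi$ is $C^4$ in $(h,\vartheta,B)$, also across $h=0$. It is the identity at $B=0$, so $\Psi^{-1}$ defines coordinates $(h,\vartheta)$ on the entrance section.

The orbits used in $\Psi$ stay in $|w|\le1$, since $d|w|/dp<0$ at $|w|=1$, and so the cut-off does not affect them. The true orbit with coordinates $(h,\vartheta)$ thus reaches $|w|=1$ at the same place and time as the averaged orbit with these labels. We make the same change at the exit. Then (\ref{pass}) holds exactly for the full system, and $\vartheta$ differs from the true crossing time by $O(B)$. At the exit, $\zeta$ and its first two derivatives with respect to the entrance data are $O(\exp(-c|h|^{-1/2}))$.

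The transit from an exit section to the next entrance section follows $Z(t)$ for a bounded time. It is therefore a $C^4$ function of $(h,\vartheta,\zeta,B)$. By the construction of $\Psi$, the first variation of the entrance coordinate $h$ along $Z$ is $\lim_{p\to0}\delta H=\lim_{t\to\infty}W\chi$. For variations with $\delta\zeta=0$, that of the exit coordinate is the corresponding limit at $-\infty$. At both ends $W\dot\chi\to0$, because ${\bf w}$ vanishes on the plates. Equation (\ref{adj}) then gives
\begin{equation}\label{transit}
\begin{split}
h_{\rm in}&=\kappa h+MB\sin\theta+O(h^2+B^2+|\zeta|),\\
\vartheta_{\rm in}&=\vartheta+\text{const}+O(|h|+B+|\zeta|),
\end{split}
\end{equation}
where $\theta$ is $\omega\vartheta$ plus a suitable constant. If $M=0$, then $|h|$ decreases to $O(B^2)$, after which every passage lasts at least $c/B$. The hypothesis $M\ne0$ is thus necessary for the square-root law.

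On the exit section we put $h=-MBy$, so that $\sgn y$ is the direction of the passage just completed. We also put $\zeta=B^2q$ and
\[
L=\frac{\omega\varpi}{A\sqrt{MB}} .
\]
Fix any $R>1/(1-\kappa)$. Equations (\ref{pass}) and (\ref{transit}), with Taylor's formula, give the exact return map on $|y|\le R$, $|q|\le1$:
\begin{equation}\label{map}
\begin{gathered}
Y=-\kappa y+\sin\theta+e_1,\\
\bar y=G(Y),\qquad \bar\theta=\theta+\theta_*+e_2+\Omega(Y),\qquad \bar q=e_3 .
\end{gathered}
\end{equation}
Here $\theta_*$ is constant. As functions of $(y,\theta,q)$, we have $e_1,e_2=O(L^{-2})$ and $e_3=O(e^{-cL})$ in $C^2$. Moreover
\begin{equation}\label{GO}
G(Y)=Y(1+O(L^{-1})),\qquad \Omega(Y)=L|Y|^{-1/2}(1+o(1)),
\end{equation}
uniformly in $Y\neq0$, and both error bounds survive two applications of $Y\partial_Y$. For small $B$ the domain is mapped into itself, apart from the points $Y=0$, which never return. One iteration takes the time $\Omega(Y)/\omega+O(1)$. Equation (\ref{map}) is a dissipative relative of the separatrix maps with power-law phase increment, such as the Kepler map \cite{Sh}.

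The windows in (II) follow from (\ref{map}). For $\iota=1$ we consider this map, and for $\iota=-1$ its composition with the reflection, which sends $(y,\theta)$ to $(-y,\theta+\pi)$. We require that $y$ and $q$ be fixed, and that the $(y,\theta)$ block of the Jacobian matrix have zero trace. After the trace is divided by $\Omega'(Y)$, these equations are $C^1$-close, for $Y$ away from $0$, to
\[
\sin\theta=(\kappa+\iota)y,\qquad q=0,\qquad\cos\theta=0 .
\]
The solution $\theta=\pi/2$, $y=1/(\kappa+\iota)$ is nondegenerate. It continues to an exact solution which is continuous in $B>0$.

Along this solution the phase advance is continuous and equals $L(1+\iota\kappa)^{1/2}(1+o(1))$. For each large $j$ it takes the value $2\pi j$ if $\iota=1$, and $(2j+1)\pi$ if $\iota=-1$, at an amplitude satisfying (\ref{windows}). There we have a fixed point. The block has determinant $-\iota\kappa+o(1)$, the rows for $\bar q$ are $O(e^{-cL})$, and all entries are $O(L)$. The characteristic polynomial therefore tends to $\lambda^2(\lambda^2-\iota\kappa)$, so the fixed point is stable and persists in an interval of $B$. The direction of motion is constant for $\iota=1$ and alternates for $\iota=-1$. This proves (II).

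We turn to the diffusion, and first take the ensemble in which $\theta$ is uniform on a circle $y=\text{const}$. The idea is to follow nearly horizontal curves and to discard the few points at which they fold. We do not reduce $\theta$ modulo $2\pi$. A graph $(y(\theta),q(\theta))$ in the domain of (\ref{map}), over a possibly unbounded interval, is called admissible if
\[
|y'|\le C_0/L,\qquad |y''|\le1/10,\qquad |q'|,|q''|\le1 .
\]
The initial circle is assumed admissible. An arc $J$ is the part of a curve over one interval $[2\pi j,2\pi j+2\pi]$.

On an admissible curve, $Y'=\cos\theta+O(1/L)$ and $|Y''+\sin\theta|\le1/5$. Each arc thus has boundedly many monotone pieces of $Y$. On each arc, for any interval $I$,
\begin{equation}\label{sub}
\big|\{|Y'|\le d\}\big|\le Cd,\qquad \big|\{Y\in I\}\big|\le C|I|^{1/2}.
\end{equation}
Write $\bar\theta=f(\theta)=\beta(\theta)+\Omega(Y(\theta))$, so that $\beta'-1$ and $\beta''$ are $O(L^{-2})$. By (\ref{GO}), $|\Omega'|\ge cL|Y|^{-3/2}$ and $|\Omega''|\le CL|Y|^{-5/2}$. For a large constant $\Lambda$ and $\Lambda\le\lambda\le L^{1/2}$, let
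\[
{\cal G}_\lambda=\{|Y'|>\lambda/L,\ Y\ne0,\ \theta\notin2\pi\mathbb Z\}.
\]
On this set $|f'|\ge|\Omega'Y'|/2\ge c\lambda$, and
\[
\Big|\frac{dY}{df}\Big|\le\frac{C|Y|^{3/2}}{L},\qquad
\frac{d^2Y}{df^2}=\frac{Y''\beta'-Y'\beta''-\Omega''Y'^3}{f'^3}=O(\Lambda^{-3}+L^{-2}).
\]
Also $|f''/f'^3|\le CL$, so the first two derivatives of $\bar q$ with respect to $f$ are exponentially small. The constants in these bounds do not depend on $C_0$ or $\Lambda$. Since $G'=1+O(1/L)$ and $G''=O(1/(L|Y|))$, each component of ${\cal G}_\lambda$ is mapped to an admissible curve when $C_0$, $\Lambda$ and $L$ are large.

Consider a family of admissible curves carrying densities $\rho$, extended by zero, with total mass at most $1$. Let $V=\sum\Var\rho$ be the sum of their total variations. Then $\sum_J\sup_J\rho\le V+1$. By (\ref{sub}), the mass outside ${\cal G}_\lambda$ is at most $C(V+1)\lambda/L$. On ${\cal G}_\lambda$ we have
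\[
\frac1{|f'|}\le\frac C\lambda,\qquad
\Big|\Big(\frac1{f'}\Big)'\Big|\le\frac CL\Big(1+\frac{|Y''|}{Y'^2}\Big).
\]
So $1_{{\cal G}_\lambda}/|f'|$ has variation at most $C/\lambda$ on each arc, jumps included. The image density is $\rho/|f'|$, and variation is unchanged by a monotone change of variable. The part of the family in ${\cal G}_\lambda$ is therefore mapped to a family with
\begin{equation}\label{LY}
\bar V\le C(V+1)/\lambda .
\end{equation}

We fix $\Lambda\ge2C$ and discard the points outside ${\cal G}_\Lambda$ at each step. Initially $V=1/\pi$, so $V\le1$ at all steps. Write $\Prob_n$ for the probability restricted to points which survive to step $n$, and $Y_n$ for the value of $Y$ at that step. We have shown that
\begin{equation}\label{loss}
\Prob(\text{discarded before step }n)\le Cn/L,\qquad \Prob_n(Y_n\in I)\le C|I|^{1/2}.
\end{equation}

The phase is nearly uniform on most arcs. To see this, use a larger $\lambda$ in the last step only. This splits the densities at step $n\ge1$ into a part of total variation $O(1/\lambda)$ and a part of mass $O(\lambda/L)$. Let $F_J$ be any functions on the period intervals of the arcs, with mean values $\langle F_J\rangle$. Then
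\begin{equation}\label{equi}
\sum_J\Big|\int F_J\,\rho\,d\theta-\Prob_n(J)\langle F_J\rangle\Big|
\le \frac C\lambda\sup_J\langle|F_J|\rangle+\frac{C\lambda}L\sup_J\|F_J\|_\infty .
\end{equation}

We can now compare the orbit with the chain (\ref{chain}). Let ${\cal F}_n$ record the arcs visited up to step $n$. Let $\hat y_n$ be the value of $y$ at a chosen point of the $n$th arc. Then $\hat y_n=y_n+O(1/L)$, and the two have the same sign. Once a point is discarded, we continue $\hat y_n$ by (\ref{chain}) with auxiliary independent angles, and include this information in ${\cal F}_n$.

Let $\cal H$ be the algebra of bounded functions on $[-R,R]$ which are H\"older continuous with exponent $1/2$ on each side of $0$. Let $P\varphi(y)=\langle\varphi(-\kappa y+\sin\theta)\rangle$. For surviving points, $\hat y_{n+1}=-\kappa\hat y_n+\sin\theta_n+O(1/L)$. For $\varphi\in\cal H$, the last term changes $\varphi$ by $O(L^{-1/2})$ unless $|Y_n|\le C/L$. That event has probability $O(L^{-1/2})$ by (\ref{loss}). Taking $\lambda=L^{1/2}$ in (\ref{equi}), we obtain for all $n\ge1$
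\begin{equation}\label{markov}
\E\Big|\E[\varphi(\hat y_{n+1})\,|\,{\cal F}_n]-P\varphi(\hat y_n)\Big|\le C_\varphi L^{-1/2}.
\end{equation}

A shift by $d$ changes the density of $\sin\Theta$ by $O(d^{1/2})$ in $L^1$. So $P\varphi$ is H\"older continuous across $0$, and each further application of $P$ multiplies its H\"older seminorm by at most $\kappa^{1/2}$. Hence $\varphi^*=\sum_{j\ge0}P^j(\varphi-\mu(\varphi))$ converges in $\cal H$ and solves $\varphi^*-P\varphi^*=\varphi-\mu(\varphi)$. By (\ref{markov}),
\begin{equation}\label{mart}
\sum_{j=1}^n\big[\varphi(\hat y_j)-\mu(\varphi)\big]={\cal M}_n+{\cal R}_n,\qquad
\E\max_{j\le n}|{\cal R}_j|\le C_\varphi(1+nL^{-1/2}).
\end{equation}
Here ${\cal M}_n$ is the martingale with the bounded increments $\varphi^*(\hat y_{j+1})-\E[\varphi^*(\hat y_{j+1})|{\cal F}_j]$.

Put $N=2t_B/T$. The assumptions on $t_B$ say exactly that $N\to\infty$ and $N/L\to0$. For $n\le3N$ the remainder in (\ref{mart}) is then $o(\sqrt N)$ in probability. In particular, the law of large numbers holds on this scale for every $\varphi\in\cal H$.

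Now take $\varphi=\sgn$, which has mean zero. By (\ref{markov}), the conditional variance of the $j$th increment is $Q(\hat y_j)$ up to $O(L^{-1/2})$ in mean, where $Q=P(\varphi^{*2})-(P\varphi^*)^2\in\cal H$. We have
\[
\mu(Q)=\mu\big((\varphi^*-P\varphi^*)(\varphi^*+P\varphi^*)\big)=\sigma^2 .
\]
Since $\varphi^*$ jumps at $0$, we have $Q(y)>0$ for $|\kappa y|<1$. This set has positive $\mu$-measure, so $\sigma^2>0$.

We use the martingale invariance principle \cite{HH} in the following form. If the increments are uniformly bounded, and the sum of the first $[Nu]$ conditional variances divided by $N$ tends to $\sigma^2u$ in probability for each $u$, then ${\cal M}_{[Nu]}/(\sigma\sqrt N)$ converges to standard Brownian motion. The law of large numbers for $Q$ supplies the hypothesis, and discarded points have probability $O(N/L)$. Therefore
\begin{equation}\label{walk}
\frac1{\sigma\sqrt N}\sum_{j\le Nu}\sgn y_j\ \Longrightarrow\ \text{standard Brownian motion},\qquad 0\le u\le3 .
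\end{equation}

To pass from steps to time we must average the unbounded function $|Y|^{-1/2}$. The bound (\ref{loss}) just fails to control its tail, and we improve it as follows. Let $d_0=1/(NL)$ and $d_0\le d\le1/4$, and put $\Delta=d^{1/2}+L^{-1/2}$.

On an arc with $\big||\kappa\hat y_n|-1\big|>\Delta$, the condition $|Y|\le d$ implies $|Y'|\ge c\Delta^{1/2}$. The set $\{|Y|\le d\}$ then has length $O(d^{3/4})$. The other arcs have total probability $O(\Delta^{1/2})$, by (\ref{loss}) at step $n-1$, and on them this set has length $O(d^{1/2})$. Apply (\ref{equi}) to its indicator function with $\lambda=L^{1/2}d^{1/4}$, which is allowed because $\lambda\ge(L/N)^{1/4}\to\infty$. For $n\ge1$ we get
\[
\Prob_n(|Y_n|\le d)\le C\big(d^{3/4}+d^{1/2}\Delta^{1/2}+d^{1/4}L^{-1/2}\big)
\le C'\big(d^{3/4}+d^{1/4}L^{-1/2}\big).
\]
Summing over dyadic ranges of $|Y_n|$ gives
\begin{equation}\label{tail}
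\int_{d_0\le|Y_n|\le d}|Y_n|^{-1/2}\,d\Prob_n\le C\big(d^{1/4}+(N/L)^{1/4}\big).
\end{equation}
By (\ref{loss}), the probability that $|Y_n|<d_0$ for some $n\le3N$ is $O(\sqrt{N/L})$, and the single term $|Y_0|^{-1/2}$ is bounded in probability.

We apply the law of large numbers to $\min(|y|^{-1/2},d^{-1/2})$, and then let $d\to0$ using (\ref{tail}). The time $t_n$ taken by the first $n$ returns satisfies
\begin{equation}\label{clock}
\frac{t_{[Nu]}}{NmL/\omega}\longrightarrow u\qquad\text{in probability},
\end{equation}
and by monotonicity this is uniform for $0\le u\le3$. Here $mL/\omega=T/2$, so the denominator is $t_B$. Between the $n$th and $(n+1)$th returns, $x=\sum_{j\le n}\sgn y_j+O(1)$. There is one upward crossing of $z=1/2$ for every two returns. Since $\sigma^2N=2Dt_B$, Eqs.~(\ref{walk}) and (\ref{clock}) prove the conclusions of (I) for an initial circle, uniformly over admissible circles with $|y|\le R$.

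For these ensembles the mean square displacement also converges on a shorter range:
\[
\frac{\E\,[x(t_B)-x(0)]^2}{2Dt_B}\longrightarrow1\qquad\text{if } B^{-1/2}\ll t_B\ll B^{-3/4},
\]
where time is counted from the start on the circle. Indeed, every passage lasts at least $cL$, so at most $CN$ passages occur. The martingale satisfies $\E\max{\cal M}_n^4\le CN^2$. The remainder and the discarded points contribute $O(1+N^2L^{-1/2}+N^3/L)$ to the second moment, which is $o(N)$ when $N^2\ll L$. This gives the required uniform integrability.

It remains to show that the ensemble in (I) becomes a mixture of such circles, up to an arbitrarily small error in total variation. At $B=0$, almost every orbit in $U$ comes arbitrarily close to rest on a plate. We exclude the null set of orbits which meet the locally invariant hypersurfaces where the base point has $z=0$ or $x\in\mathbb Z$. The base height cannot be negative, since $\zeta$ would then decay and the particle would leave $U$. So the orbit reaches an exit section with arbitrarily small $(h,\zeta)$, and then an entrance section with $0<|h|<h_*/2$, where $h_*$ is any fixed small number.

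The hitting map is locally a submersion and depends continuously on $B$ in $C^1$. At $B=0$ the hitting distribution is invariant under shifts of $\vartheta$, because $t_0$ is uniform. We approximate in total variation, decompose into finitely many parts, and condition on $\zeta$. It then suffices to start on the entrance section with $\zeta$ fixed and $\vartheta$ uniform, and with $h$ independent of $\vartheta$ and having a continuous density $\varrho$. Its support may be taken in a compact interval in $0<|h|<h_*/2$.

Call a graph $\zeta(h,\vartheta)$ over an annulus $|h|\le b$ of the exit section a sheet if $\zeta$ and its first two derivatives are bounded by $|h|^3$. The first passage maps the initial annulus $|h|\le h_*$ to a sheet. On a sheet, the transit (\ref{transit}) is $C^1$-close to an invertible affine map of $(h,\vartheta)$, and so is injective. The passage (\ref{pass}) is injective too. The derivatives of its inverse grow only like powers of $1/|h|$, while the new $\zeta$ is $O(\exp(-c|h|^{-1/2}))$.

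The image of a sheet, completed by $\zeta=0$ at $h=0$, therefore contains a sheet of half-width $\kappa b(1-Cb^{1/2})-CB$. Along an orbit the exit values $h_0,h_1,\ldots$ satisfy
\begin{equation}\label{trans}
\begin{split}
h_{j+1}&=-\kappa h_j\big(1+O(|h_j|^{1/2}+B/|h_j|)\big),\\
\Big|\frac{\partial(h_{j+1},\vartheta_{j+1})}{\partial(h_j,\vartheta_j)}\Big|&=\kappa\big(1+O(|h_j|^{1/2}+B)\big).
\end{split}
\end{equation}

Let $n$ be the last integer with $\kappa^n\ge KB$. For small $h_*$ and large $K$, induction shows that $|h_j|$ is comparable to $\kappa^j|h|$ for $j\le n$, and that our orbits stay inside the sheets. The relative errors in (\ref{trans}), summed from step $i$ to step $n$, are $O(\kappa^{i/2}+K^{-1}+B|\ln B|)$.

At $B=0$, $h_j$ depends only on $h$, and the Jacobian is its derivative. Thus $(-\kappa)^{-j}h_j$ converges in $C^1$ to a function $\Gamma(h)$ with $\Gamma'\ne0$. For each fixed $i$, the first $i$ steps converge in $C^1$ as $B\to0$. Consequently, when $B\to0$ and then $K\to\infty$, the injective map
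\[
(h,\vartheta)\mapsto\big((-\kappa)^{-n}h_n,\ \vartheta_n\big)
\]
has first component tending uniformly to $\Gamma$, and Jacobian tending uniformly to $|\Gamma'|$ in absolute value. On its image, the transported density is then uniformly close to the density of $\Gamma_*\varrho$ with a uniform angle. Both are probability densities and the image has bounded area, so they are close in total variation.

The latter measure, placed on the $n$th sheet, is a mixture of uniform measures on circles. They are admissible, since $q=O(B)$ in $C^2$, and they have $|y|\le R$ for some $R$ depending on $K$. The transient lasts $\sum_{j\le n}O(|h_j|^{-1/2})=O(B^{-1/2})=o(t_B)$. During it the signs of $h_j$ alternate, so the displacement is bounded. The result for circles now applies, and letting $K\to\infty$ completes the proof of (I).

In summary, the square-root law has a simple origin. Inertia shrinks the distance from the cell boundary by the factor $\kappa$ in each half turn, and the oscillation adds a kick of size $MB$. The particle therefore crosses the plates at a height of order $B^{1/2}$, where the fluid speed is of the same order. We have proved that the kicks act as independent ones for $B^{-1/2}\ll t\ll B^{-1}$. This gives (\ref{law}), and replaces the estimate $D\propto1/T$ of Ref.~\cite{S} by $DT=\sigma^2$, a function of $\kappa$ alone.

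Some restriction on the time or on the amplitude is unavoidable. A travelling cycle of (II) passes through $U$ near $x=1/2$, so it attracts a positive fraction of any ensemble with an everywhere positive density. The infinite-time diffusion constant of such an ensemble is infinite near every $B_j^+$. We have not determined whether (\ref{law}) holds at infinite time for most other $B$, or whether the upper time scale $B^{-1}$ is optimal. We have also not evaluated $M$ at the particular frequency $\omega=2\pi$ of Ref.~\cite{S}, and free boundary conditions are not treated here.

\end{document}
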